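\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,mathtools,amsmath}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\renewcommand{\o}{\mathfrak o}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\c}{\mathfrak c}
\newcommand{\oh}{\widehat{\mathfrak o}}
\newcommand{\aid}{\mathsf a}
\newcommand{\W}{\mathcal W}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

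\begin{document}
\title{A short proof of an integral representation for Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booker, Krishnamurthy and Lee expressed the naive Rankin--Selberg $L$-function on $\GL(3)\times\GL(2)$ as an average of additive twists, formed with the essential vectors at all finite places. We give a short proof of their theorem by splitting the Fourier series on $\GL(3)$ into residue classes. One argument covers all central characters and all of their averages, and it needs no explicit formula for Whittaker functions on $\GL(3)$.
\end{abstract}
\maketitle

\section{introduction}\label{intro}
Let $a_n$ be the Fourier coefficients of a classical cusp form, and let $\beta\in q^{-1}\Z$. Sorting the integers by their residue modulo $q$ gives
\begin{equation}\label{classical}
\sum_{n=1}^\infty a_ne^{2\pi in\beta}n^{-s}
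=\sum_{d\bmod q}e^{2\pi id\beta}\sum_{n\equiv d\bmod q}a_nn^{-s}.
\end{equation}
Booker, Krishnamurthy and Lee \cite{BKL1} introduced additive twists for a pair $(\pi,\tau)$ of generic representations of $\GL_3$ and $\GL_2$ over a number field $F$. Their main result \cite[Theorem~3.4]{BKL1} says that certain averages of these twists equal the product of a Gauss sum, an archimedean integral and the naive Rankin--Selberg $L$-function $L(s,\pi\times\tau)$, however $\pi$ and $\tau$ are ramified. In this paper we deduce that result from the analogue of \eqref{classical}; see Theorem~\ref{main}.

The argument is easiest to describe for $F=\Q$. Let $\varphi$ be the newform of $\tau$, with level $q$ and nebentypus $\chi$. The additive twist by $(\beta_1,\beta_2)\in(q^{-1}\Z)^2$ is the integral of $\varphi$ against a Fourier series attached to $\pi$. The terms of this series are indexed by $2\times2$ matrices with bottom row $(c,d)\in\Z^2$, and are weighted by $e^{2\pi i(c\beta_1+d\beta_2)}$. Averaging over $\beta_1\in q^{-1}\Z/\Z$ leaves the terms with $q\mid c$. As in \eqref{classical}, the average is therefore
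\[
\sum_{d\bmod q}e^{2\pi id\beta_2}I(d),
\]
where $I(d)$ is the integral of $\varphi$ against the subseries with bottom row congruent to $(0,d)$. \emph{This subseries has level $q/\gcd(d,q)$.} Since $\varphi$ is new, $I(d)$ vanishes unless $d$ is prime to $q$, and in that case a diamond operator gives $I(d)=\chi(d)I(1)$. So the average is a Gauss sum times $I(1)$. Finally, $I(1)$ unfolds to an Euler product. Its factors at $p\nmid q$ are given by the definition of the essential vector, and its factors at $p\mid q$ are the same power series with a Satake parameter set to zero.

The proof in \cite{BKL1} takes place on $\GL_2(F_\infty)$. It uses explicit double coset representatives, the expansions of $\varphi$ at the cusps, a chain of coset decompositions and the Cauchy identity. (It also carries an extra parameter for use in a functional equation, which we do not consider.) The simplest earlier argument that we know is the local one in the sequel \cite{BKL2}. That paper treats $\GL_n\times\GL_m$ for all $n>m$, but only one of the averages, namely $\q_1=\q$, $\q_2=\c$ in the notation below. It decomposes the integral by the valuation of the central variable, and removes the unwanted pieces by the vanishing of Gauss sums when the central character is ramified, and by newform theory when it is not. The remaining piece is evaluated by Miyauchi's formula \cite{Miy} for both essential functions and the Cauchy identity.

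Decomposing by residue classes removes this division into cases. The Gauss sum appears as its defining sum, and none of its properties enters the proof of the identity. We also dispense with Miyauchi's formula and the Cauchy identity, although here we profit from $\tau$ being a representation of $\GL_2$.

Several ingredients are borrowed. Both \cite{BKL1} and \cite{BKL2} use the average over $\beta_1$ to control the bottom row, and both use the vanishing of the trace of a newform to lower level, an idea going back to Atkin and Lehner \cite{AL}. The condition that the bottom row be congruent to $(0,\ldots,0,1)$ serves as a test function for other zeta integrals in \cite{MY,Jo}, and a variant appears in \cite{Kim}. Zariski density of Satake parameters is used in \cite[Lemma~3.8]{BKL1} to identify the coefficients of $\pi$ with Schur polynomials; we apply it directly to the integral.

\section{preliminaries}\label{prelim}
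Let $F$ be a number field, with integers $\o_F$ and ad\`eles $\A_F=F_\infty\times\A_{F,f}$. For a finite place $v$, we write $\o_v$, $\p_v=\varpi_v\o_v$ and $q_v$ for the valuation ring, its maximal ideal and the order of the residue field. Put $\oh=\prod_{v<\infty}\o_v$.

As in \cite{BKL1}, let $\psi=\psi_\infty\psi_f$ be a character of $F\backslash\A_F$ with conductor $\o_v$ at each finite place. (Such a character exists only if the different of $F$ is principal. We remove this restriction in \S\ref{general}.) Since $\psi_\infty(x)=\psi_f(-x)$ for $x\in F$, the character $\psi_\infty$ is trivial on a fractional ideal exactly when that ideal is integral.

Let $\U_n\subset\GL_n$ be the upper triangular unipotent group. We regard $\GL_{n-1}$ as a subgroup of $\GL_n$ through $g\mapsto\diag(g,1)$, and suppress this map from the notation. Put $e=(0,1)$, so that $eg$ is the bottom row of $g\in\GL_2$. Let $K_{1,v}(\p_v^f)$ be the group of matrices in $\GL_n(\o_v)$ whose bottom row is congruent to $(0,\ldots,0,1)$ modulo $\p_v^f$. For an integral ideal $\m$, set
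\[
K_1(\m)=\{\kappa\in\GL_2(\oh):e\kappa\equiv e\bmod\m\},\qquad
K(\m)=\{\kappa\in\GL_2(\oh):\kappa\equiv I_2\bmod\m\}.
\]
The groups $\GL_n(\o_v)$ and $\U_n(\o_v)$ and the quotient $\U_2(F)\backslash\U_2(\A_F)$ are given volume $1$. Discrete groups carry counting measure, and we fix any Haar measure on $\GL_2(F_\infty)$.

Let $v$ be finite, and let $\sigma$ be an irreducible admissible generic representation of $\GL_n(F_v)$. Its \emph{Langlands parameters} are the numbers $\alpha_i\in\C$, possibly zero, for which $L(s,\sigma)=\prod_{i=1}^n(1-\alpha_iq_v^{-s})^{-1}$. If a second such representation $\rho$, of any rank, has parameters $x_j$, then the naive Rankin--Selberg factor is
\[
L(s,\sigma\times\rho)=\prod_{i,j}(1-\alpha_ix_jq_v^{-s})^{-1}.
\]
We use the basic theorem on essential vectors \cite[\S\S4--5]{JPSS}; see also \cite{J1,Mat}.

\begin{proposition}\label{ess}
Suppose that $n\ge2$ and that $\sigma$ has conductor $\p_v^f$.
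\begin{enumerate}
\item[(i)] The Whittaker model $\W(\sigma,\psi_v)$ contains a unique right $K_{1,v}(\p_v^f)$-invariant function $W$, the \emph{essential function}, such that
\[
\int_{\U_{n-1}(F_v)\backslash\GL_{n-1}(F_v)}W(g)W_\rho^0(g)\|\det g\|_v^{s-\frac12}\,dg=L(s,\sigma\times\rho)
\quad\text{for }\Re(s)\gg1
\]
for every irreducible generic unramified representation $\rho$ of $\GL_{n-1}(F_v)$. Here $W_\rho^0\in\W(\rho,\psi_v^{-1})$ is the spherical function with value $1$ at the identity.
\item[(ii)] If $f\ge1$, then no non-zero vector of $\sigma$ is fixed by $K_{1,v}(\p_v^{f-1})$.
\end{enumerate}
\end{proposition}

Let $\pi_v$ and $\tau_v$ be irreducible admissible generic representations of $\GL_3(F_v)$ and $\GL_2(F_v)$, with essential functions $W_v\in\W(\pi_v,\psi_v)$ and $W_v'\in\W(\tau_v,\psi_v^{-1})$. The function $W_v$ is right invariant under $\GL_2(\o_v)$. For $g\in\GL_2(F_v)$ and a column $y\in\o_v^2$, we also have
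$W_v(g)=W_v\bigl(g\begin{psmallmatrix}I_2&y\\&1\end{psmallmatrix}\bigr)=\psi_v(egy)W_v(g)$. Hence
\begin{equation}\label{supp}
W_v(g)\ne0\implies eg\in\o_v^2.
\end{equation}
Let $x_1,x_2$ be the Langlands parameters of $\tau_v$. Comparing coefficients in Proposition~\ref{ess}(i), with $n=2$ and $\rho$ trivial, gives
\begin{equation}\label{gl2}
W_v'\bigl(\diag(\varpi_v^k,1)\bigr)=q_v^{-k/2}\sum_{i=0}^kx_1^ix_2^{k-i},
\end{equation}
where the sum is empty for $k<0$. From the list of $L$-factors for $\GL_2$ in \cite[\S3]{JL}, we have
\begin{equation}\label{det}
x_1x_2=\begin{cases}\omega_{\tau_v}(\varpi_v)&\text{if $\tau_v$ is unramified},\\0&\text{otherwise},\end{cases}
\end{equation}
where $\omega_{\tau_v}$ is the central character.

\begin{lemma}\label{local}
Let $\p_v^f$ be the conductor of $\tau_v$, and put $\Omega_v=\{g\in\GL_2(F_v):eg-e\in\p_v^f\times\p_v^f\}$. For $\Re(s)\gg1$,
\[
\int_{\U_2(F_v)\backslash\Omega_v}W_v(g)W_v'(g)\|\det g\|_v^{s-\frac12}\,dg
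=\vol\bigl(K_{1,v}(\p_v^f)\bigr)L(s,\pi_v\times\tau_v).
\]
\end{lemma}
\begin{proof}
For unramified $\tau_v$ this is Proposition~\ref{ess}(i), in view of \eqref{supp}.

For arbitrary $\tau_v$, use the Iwasawa coordinates $g=a_{k,l}\kappa$, where $a_{k,l}=\diag(\varpi_v^{k+l},\varpi_v^l)$ and $\kappa\in\GL_2(\o_v)$. The measure is $q_v^k\,d\kappa$, and $eg=\varpi_v^le\kappa$. So $g\in\Omega_v$ means that $l\ge0$ if $f=0$, and that $l=0$ and $\kappa\in K_{1,v}(\p_v^f)$ if $f>0$. By \eqref{gl2} and \eqref{det}, in either case the integral is $\vol(K_{1,v}(\p_v^f))\sum_{r\ge0}P_r(x_1,x_2)q_v^{-rs}$, where
\[
P_r(X_1,X_2)=\sum_{\substack{k,l\ge0\\k+2l=r}}q_v^{k+l}W_v(a_{k,l})(X_1X_2)^l\sum_{i=0}^kX_1^iX_2^{k-i}.
\]
The polynomial $P_r$ depends only on $\pi_v$. So does the coefficient $Q_r(X_1,X_2)$ of $T^r$ in $\prod_{i,j}(1-\alpha_iX_jT)^{-1}$, where the $\alpha_i$ are the parameters of $\pi_v$. The lemma asserts that $P_r(x_1,x_2)=Q_r(x_1,x_2)$ for all $r$. By the case of unitary unramified principal series, this holds whenever $|x_1|=|x_2|=1$. Hence $P_r=Q_r$ identically.
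\end{proof}

We turn to the global setting of \cite{BKL1}. Let $\pi$ be an irreducible admissible generic representation of $\GL_3(\A_F)$ with central character trivial on $F^\times$. It need not be automorphic, but it is understood that the Euler product $L(s,\pi)$ converges absolutely in some right half-plane. Let $\tau$ be an irreducible generic subrepresentation of the space of automorphic forms on $\GL_2(\A_F)$, with conductor $\q$ and central character $\omega_\tau$. Put $L(s,\pi\times\tau)=\prod_{v<\infty}L(s,\pi_v\times\tau_v)$.

Let $\xi\in V_\pi$ and $\varphi\in V_\tau$ be essential at every finite place, with arbitrary archimedean components $\xi_\infty$ and $\varphi_\infty$. Thus their Whittaker functions are
\[
W_\xi=W_{\xi_\infty}\prod_{v<\infty}W_v,\qquad
W_\varphi=W_{\varphi_\infty}\prod_{v<\infty}W_v',
\]
where $W_\varphi(g)=\int_{\U_2(F)\backslash\U_2(\A_F)}\varphi(ug)\psi(u)\,du$. Set
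\begin{gather*}
U_\xi(g)=\sum_{\gamma\in\U_2(F)\backslash\GL_2(F)}W_\xi(\gamma g)\quad\text{for }g\in\GL_3(\A_F),\\
\Psi_\infty(s,\xi_\infty,\varphi_\infty)=\int_{\U_2(F_\infty)\backslash\GL_2(F_\infty)}W_{\xi_\infty}(h)W_{\varphi_\infty}(h)\|\det h\|_\infty^{s-\frac12}\,dh.
\end{gather*}
By the standard gauge estimates (\cite[\S12]{JPSS2}; see also \cite{CPS,J2}), the series converges absolutely and locally uniformly, and
\begin{equation}\label{conv}
\int_{\U_2(F)\backslash\GL_2(\A_F)}|W_\xi(g)\varphi(g)|\,\|\det g\|^{\Re(s)-\frac12}\,dg<\infty
\quad\text{for }\Re(s)\gg1.
\end{equation}
This is the bound behind the usual unfolding of the Rankin--Selberg integral. It justifies all the rearrangements below, since we only multiply the terms of $U_\xi$ by bounded weights.

\section{$\GL_3\times\GL_2$}\label{GL2}
Let $\a_j$ run through integral ideals, prime to $\q$, that represent the class group of $F$, and put $\a=\bigcap_j\a_j$. Let $\aid_j$ be a finite id\`ele generating $\a_j$, and set $h_j=\diag(\aid_j,1)$ and
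\[
\Gamma_{1,j}(\q)=\GL_2(F)\cap h_jK_1(\q)h_j^{-1},\qquad
\Gamma_j(\q)=\GL_2(F)\cap h_jK(\q)h_j^{-1}.
\]
The second group is normal and of finite index in the first. We view both inside $\GL_2(F_\infty)$. By strong approximation, an integrable function $\phi$ on $\GL_2(F)\backslash\GL_2(\A_F)/K_1(\q)$ satisfies
\begin{equation}\label{sa}
\sum_j\frac1{[\Gamma_{1,j}(\q):\Gamma_j(\q)]}\int_{\Gamma_j(\q)\backslash\GL_2(F_\infty)}\phi(h,h_j)\,dh
=\frac1{\vol(K_1(\q))}\int_{\GL_2(F)\backslash\GL_2(\A_F)}\phi(g)\,dg.
\end{equation}
Here $(h,h_j)$ has archimedean part $h$ and finite part $h_j$.

\subsection{The Fourier expansion and its residue classes}\label{fourier}
Let $\beta=(\beta_1,\beta_2)\in\a_j\q^{-1}\times\q^{-1}$, regarded as a column vector over $F_\infty$. For $h\in\GL_2(F_\infty)$, put
\begin{equation}\label{exp}
\Phi_j(h,\beta)=U_\xi\!\left(\begin{pmatrix}h&\beta\\&1\end{pmatrix},\begin{pmatrix}h_j&\\&1\end{pmatrix}\right)
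=\sum_{\gamma\in\U_2(F)\backslash\GL_2(F)}\psi_\infty(e\gamma\beta)W_\xi\bigl(\gamma(h,h_j)\bigr).
\end{equation}
By \eqref{supp}, only terms with $e\gamma\in\a_j^{-1}\times\o_F$ contribute. Hence $\Phi_j(h,\beta)$ depends only on $\beta$ modulo $\a_j\times\o_F$. Replacing $\gamma$ by $\gamma\eta$ and using the right $\GL_2(\oh)$-invariance of $W_\xi$, we get
\begin{equation}\label{equiv}
\Phi_j(\eta h,\eta\beta)=\Phi_j(h,\beta)\quad\text{for }\eta\in\Gamma_{1,j}(\q).
\end{equation}
Since $\Gamma_j(\q)$ fixes $\beta$ modulo $\a_j\times\o_F$, the function $\Phi_j(\cdot,\beta)$ is left invariant under $\Gamma_j(\q)$.

For $d\in\o_F/\q$ and $g=(g_\infty,g_f)\in\GL_2(\A_F)$, define the subseries
\[
U_{\xi,d}(g)=\sum_{\substack{\gamma\in\U_2(F)\backslash\GL_2(F)\\e\gamma g_f\equiv(0,d)\bmod\q}}W_\xi(\gamma g).
\]
The congruence means that both entries of the difference lie in $\q\oh$. This function is left invariant under $\GL_2(F)$. Directly from the definition, for $\kappa\in\GL_2(\oh)$ we have
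\begin{equation}\label{law}
U_{\xi,d}(g\kappa)=U_{\xi,d'}(g)\quad\text{whenever }(0,d')\kappa\equiv(0,d)\bmod\q.
\end{equation}
In particular, $U_{\xi,d}$ is right invariant under $K_1(\q)$. The next lemma is the analogue of \eqref{classical}.

\begin{lemma}\label{sort}
For $\beta_2\in\q^{-1}$,
\[
\frac1{N(\q)}\sum_{\beta_1\in\a_j\q^{-1}/\a_j}\Phi_j\bigl(h,(\beta_1,\beta_2)\bigr)
=\sum_{d\in\o_F/\q}\psi_\infty(d\beta_2)U_{\xi,d}(h,h_j).
\]
\end{lemma}
\begin{proof}
Consider a term of \eqref{exp} with $e\gamma=(c,d)\in\a_j^{-1}\times\o_F$. The mean of $\psi_\infty(c\beta_1)$ is $1$ if $c\in\q\a_j^{-1}$, and $0$ otherwise. Since $e\gamma h_j=(c\aid_j,d)$, the term survives exactly when $e\gamma h_j\equiv(0,d)\bmod\q$. Its weight is then $\psi_\infty(d\beta_2)$, which depends only on $d$ modulo $\q$.
\end{proof}

\subsection{Additive twists}\label{sec-add}
The additive twist denoted $\Lambda_j(s,\pi,\tau,\xi_\infty,\varphi_\infty,\beta)$ in \cite{BKL1} is
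\begin{equation}\label{add}
\Lambda_j(s,\beta)=\frac{N(\a_j)^{\frac12-s}}{[\Gamma_{1,j}(\q):\Gamma_j(\q)]}
\int_{\Gamma_j(\q)\backslash\GL_2(F_\infty)}\Phi_j(h,\beta)\varphi(h,h_j)\|\det h\|_\infty^{s-\frac12}\,dh.
\end{equation}
The nebentypus of $\tau$ is the character $\chi_\tau(d)=\prod_{v\mid\q}\omega_{\tau_v}(d)$ of $(\o_F/\q)^\times$. We write $\c$ for its conductor, and for $\beta_2\in\q^{-1}$ we form the Gauss sum
\[
\tau_\q(\chi_\tau,\beta_2)=\sum_{d\in(\o_F/\q)^\times}\chi_\tau(d)\psi_\infty(d\beta_2).
\]
Part (ii) of the following is \cite[Theorem~3.4]{BKL1}. Part (i) gives the same identity under a weaker hypothesis.

\begin{theorem}\label{main}
Let $\Re(s)$ be sufficiently large.
\begin{enumerate}
\item[(i)] Suppose that an integral ideal $\q_1$ and an element $\beta_2\in F$ satisfy
\begin{equation}\label{hyp}
\q_1^{-1}+\beta_2\o_F=\q^{-1}.
\end{equation}
Then
\begin{equation}\label{identity}
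\tau_\q(\chi_\tau,\beta_2)\Psi_\infty(s,\xi_\infty,\varphi_\infty)L(s,\pi\times\tau)
=\frac1{N(\q_1)}\sum_{\beta_1\in\a\q_1^{-1}/\a}\sum_j\Lambda_j\bigl(s,(\beta_1,\beta_2)\bigr).
\end{equation}
\item[(ii)] Suppose that
\[
\c\cap\prod_{\p\mid\q}\p\subseteq\q_2\subseteq\c,\qquad
\q\subseteq\q_1\subseteq\prod_{\p\mid\q\q_2^{-1}}\p^{\ord_\p(\q)},\qquad
\beta_2\in\q_2^{-1}\setminus\bigcup_{\p\mid\q_2}\p\q_2^{-1}.
\]
Then \eqref{identity} holds and $\tau_\q(\chi_\tau,\beta_2)\ne0$. When $\q=\c\cap\prod_{\p\mid\q}\p$, the choice $\q_2=\q$, $\q_1=\o_F$ gives
\[
\Psi_\infty(s,\xi_\infty,\varphi_\infty)L(s,\pi\times\tau)
=\tau_\q(\chi_\tau,\beta_2)^{-1}\sum_j\Lambda_j\bigl(s,(0,\beta_2)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\pi$ is cuspidal automorphic. Multiplying on the left by the rational matrix $\begin{psmallmatrix}I_2&-\beta\\&1\end{psmallmatrix}$ shows that $\Phi_j(h,\beta)$ is the value at $(h,h_j)$ of a fixed right translate of the cusp form $U_\xi$. By rapid decay each $\Lambda_j(s,\beta)$ is entire, and \eqref{identity} extends to all $s$ by analytic continuation.
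\end{remark}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Assume \eqref{hyp}. We first bring the average in \eqref{identity} into the form of Lemma~\ref{sort}. For $b\in\a_j$, the matrix $\eta=\begin{psmallmatrix}1&b\\&1\end{psmallmatrix}$ lies in $\Gamma_{1,j}(\q)$, so it normalizes $\Gamma_j(\q)$ and satisfies $\varphi(\eta h,h_j)=\varphi(h,h_j)$. Substituting $h\mapsto\eta h$ in \eqref{add} and using \eqref{equiv}, we obtain
\[
\Lambda_j\bigl(s,(\beta_1+b\beta_2,\beta_2)\bigr)=\Lambda_j\bigl(s,(\beta_1,\beta_2)\bigr).
\]
Thus $\Lambda_j$ depends only on the class of $\beta_1$ in the finite group $\a_j\q^{-1}/(\a_j+\beta_2\a_j)$. The natural homomorphism from $\a\q_1^{-1}/\a$ to this group is onto. Indeed, the target is trivial locally at each $v\nmid\q$, while at $v\mid\q$ the ideals $\a$ and $\a_j$ are trivial and \eqref{hyp} applies. Hence the mean of $\Lambda_j$ over $\a\q_1^{-1}/\a$ equals its mean over $\a_j\q^{-1}/\a_j$.

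Now apply Lemma~\ref{sort} and \eqref{sa}, noting that $\|\det h_j\|=N(\a_j)^{-1}$. The right-hand side of \eqref{identity} becomes
\begin{equation}\label{sumd}
\sum_{d\in\o_F/\q}\psi_\infty(d\beta_2)I(d),
\end{equation}
where
\[
I(d)=\frac1{\vol(K_1(\q))}\int_{\GL_2(F)\backslash\GL_2(\A_F)}U_{\xi,d}(g)\varphi(g)\|\det g\|^{s-\frac12}\,dg.
\]

\begin{lemma}\label{key}
We have $I(d)=\chi_\tau(d)I(1)$ if $d\in(\o_F/\q)^\times$, and $I(d)=0$ otherwise.
\end{lemma}
\begin{proof}
If $d$ is invertible modulo $\q$, choose a scalar $z\in\oh^\times$ congruent to $d$. Then $U_{\xi,d}(gz)=U_{\xi,1}(g)$ by \eqref{law}, and $\varphi(gz)=\chi_\tau(d)\varphi(g)$. The substitution $g\mapsto gz$ gives the first claim.

Otherwise $d\in\p$ for some prime $\p\mid\q$. Every $\kappa\in K_1(\q\p^{-1})$ then fixes $(0,d)$ modulo $\q$, so $U_{\xi,d}$ is right invariant under $K_1(\q\p^{-1})$, by \eqref{law}. We may therefore replace $\varphi$ in $I(d)$ by the average of its right translates over this group. That average is zero, by Proposition~\ref{ess}(ii).
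\end{proof}

It follows that \eqref{sumd} equals $\tau_\q(\chi_\tau,\beta_2)I(1)$. The congruence defining $U_{\xi,1}$ says that $\gamma g$ lies in the set $\Omega$ of elements of $\GL_2(\A_F)$ whose component at each finite $v$ is in $\Omega_v$. This set is left invariant under $\U_2(\A_F)$. Unfolding the sum over $\gamma$ and then integrating over $\U_2(F)\backslash\U_2(\A_F)$, we get
\begin{equation}\label{unfold}
\vol(K_1(\q))I(1)=\int_{\U_2(\A_F)\backslash\Omega}W_\xi(g)W_\varphi(g)\|\det g\|^{s-\frac12}\,dg.
\end{equation}
This integral is the product of $\Psi_\infty(s,\xi_\infty,\varphi_\infty)$ and the local integrals of Lemma~\ref{local}. Hence $I(1)=\Psi_\infty(s,\xi_\infty,\varphi_\infty)L(s,\pi\times\tau)$, which proves (i).

Under the hypotheses of (ii), both $\q_1$ and $\q_2$ divide $\q$, so $\q_1^{-1}+\beta_2\o_F\subseteq\q^{-1}$. Let $\p\mid\q$. If $\p\mid\q\q_2^{-1}$ then $\ord_\p(\q_1)=\ord_\p(\q)$, and if not then $\ord_\p(\beta_2)=-\ord_\p(\q)$. This gives \eqref{hyp}, and hence \eqref{identity}.

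It remains to recall why the Gauss sum is non-zero. By the Chinese remainder theorem,
\[
\tau_\q(\chi_\tau,\beta_2)=\prod_{v\mid\q}\ \sum_{d\in(\o_v/\q\o_v)^\times}\omega_{\tau_v}(d)\psi_v(-d\beta_2).
\]
If $v\mid\c$, then $\ord_v(\beta_2)=-\ord_v(\c)$, and the factor at $v$ is a positive multiple of a primitive Gauss sum. If $v\nmid\c$, then $\omega_{\tau_v}(d)=1$ and $\ord_v(\beta_2)\ge-1$. The factor is then positive if $\beta_2\in\o_v$, and is otherwise a positive multiple of $\sum_{d\in(\o_v/\p_v)^\times}\psi_v(-d\beta_2)=-1$. No factor vanishes, and (ii) follows.\qed

\subsection{Other additive characters}\label{general}
Finally, we record the form of the theorem when $\psi$ is an arbitrary non-trivial character of $F\backslash\A_F$. Choose a finite id\`ele $\delta$, with almost all components $1$, such that $x\mapsto\psi_v(\delta_v^{-1}x)$ has conductor $\o_v$ for every finite $v$. Form $W_v$ and $W_v'$ with respect to these characters, and put $t=\diag(\delta^2,\delta)$. We normalize the finite components of $W_\xi$ and $W_\varphi$ to be $g\mapsto W_v(t_vg)$ and $g\mapsto W_v'(t_vg)$, which lie in $\W(\pi_v,\psi_v)$ and $\W(\tau_v,\psi_v^{-1})$.

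The support condition \eqref{supp} now reads $\delta eg_f\in\oh^2$, and $\psi_\infty$ is trivial on a fractional ideal $\mathfrak b$ exactly when $\delta\mathfrak b\subseteq\oh$. Define $U_{\xi,d}$ by the congruence $\delta e\gamma g_f\equiv(0,d)\bmod\q$. Then Lemma~\ref{sort} and \eqref{sumd} hold with $\psi_f(-\delta^{-1}d\beta_2)$ in place of $\psi_\infty(d\beta_2)$, and Lemma~\ref{key} is unchanged. In \eqref{unfold}, the set $\Omega$ is replaced by $t^{-1}\Omega$. The substitution $g\mapsto t^{-1}g$ restores the integrals of Lemma~\ref{local}, with a factor $\|\delta\|$ from the quotient measure and a factor $\|\delta\|^{\frac32-3s}$ from the determinant. Thus Theorem~\ref{main} holds over every number field, with $\tau_\q(\chi_\tau,\beta_2)$ replaced by
\[
\|\delta\|^{\frac52-3s}\sum_{d\in(\o_F/\q)^\times}\chi_\tau(d)\psi_f(-\delta^{-1}d\beta_2).
\]

\begin{thebibliography}{99}

\bibitem{AL}
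A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BKL1}
A.~R. Booker, M.~Krishnamurthy, and M.~Lee, \emph{New integral representations for Rankin--Selberg $L$-functions}, arXiv:1804.07721 (2018).

\bibitem{BKL2}
A.~R. Booker, M.~Krishnamurthy, and M.~Lee, \emph{Test vectors for Rankin--Selberg $L$-functions}, J. Number Theory \textbf{209} (2020), 37--48.

\bibitem{CPS}
J.~W. Cogdell and I.~I. Piatetski-Shapiro, \emph{Converse theorems for $\GL_n$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{79} (1994), 157--214.

\bibitem{J2}
H.~Jacquet, \emph{Archimedean Rankin--Selberg integrals}, Automorphic forms and $L$-functions II. Local aspects, Contemp. Math., vol.~489, Amer. Math. Soc., 2009, pp.~57--172.

\bibitem{J1}
H.~Jacquet, \emph{A correction to ``Conducteur des repr\'esentations du groupe lin\'eaire''}, Pacific J. Math. \textbf{260} (2012), 515--525.

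\bibitem{JL}
H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math., vol.~114, Springer, 1970.

\bibitem{JPSS2}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~Shalika, \emph{Automorphic forms on $\GL(3)$. I, II}, Ann. of Math. (2) \textbf{109} (1979), 169--212, 213--258.

\bibitem{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981), 199--214.

\bibitem{Jo}
Y.~Jo, \emph{The local period integrals and essential vectors}, Math. Nachr. \textbf{296} (2023), 339--367.

\bibitem{Kim}
K.-M. Kim, \emph{Test vectors of Rankin--Selberg convolutions for general linear groups}, Ph.D. thesis, The Ohio State University, 2010.

\bibitem{Mat}
N.~Matringe, \emph{Essential Whittaker functions for $GL(n)$}, Doc. Math. \textbf{18} (2013), 1191--1214.

\bibitem{Miy}
M.~Miyauchi, \emph{Whittaker functions associated to newforms for $GL(n)$ over $p$-adic fields}, J. Math. Soc. Japan \textbf{66} (2014), 17--24.

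\bibitem{MY}
M.~Miyauchi and T.~Yamauchi, \emph{Local newforms and formal exterior square $L$-functions}, Int. J. Number Theory \textbf{9} (2013), 1995--2010.

\end{thebibliography}
\end{document}
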